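\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Auctions with an Online Supply of Heterogeneous Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study welfare maximization when $n$ bidders compete for up to $m$ heterogeneous items that arrive one at a time. Each item must be allocated on arrival, and truthful bidding must be optimal no matter when the supply stops. If incentives are ignored, the greedy algorithm is a $2$-approximation for all submodular bidders. With incentives, deterministic mechanisms are known to have no finite approximation ratio, and the power of randomization has remained open.

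We show that the cost of truthfulness is polynomial. Let $\nu=\min\{n,m\}$. For unit-demand bidders, the best ratio of a universally truthful mechanism is $\Theta(\nu^{1/3})$, and even mechanisms that are truthful in expectation or Bayesian truthful lose a factor of $\Omega(\nu^{1/5})$. For submodular bidders, the best ratio is $\Theta(\nu)$ under all three notions. It tends to exactly $n$ as $m$ grows, so in the limit nothing beats giving every item to one random bidder. The lower bounds allow deferred payments, and they persist when the supply is drawn from a known distribution with a monotone hazard rate.
\end{abstract}

\section{Introduction}

A seller of online advertising collects bids in advance and then assigns impressions as they appear, without knowing how many more will come. Babaioff, Blumrosen and Roth \cite{BBR} asked how much welfare such a seller must give up in order to be truthful. They considered identical items, paid for at the time of sale. In their model a randomized mechanism loses at most a logarithmic factor, and a constant factor suffices if the supply has a known distribution with a monotone hazard rate. If payments may be deferred, nothing is lost at all.

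Impressions, however, are not identical, and an advertiser may value each of them differently. Taken separately, the two difficulties of this setting are well understood. If the supply is known, the VCG mechanism is optimal. If the valuations are known and submodular, assigning each item to the bidder with the highest marginal value gives a $2$-approximation \cite{LLN}. Devanur, Sivan and Syrgkanis \cite{DSS} showed that the combination is much harder: no deterministic, truthful and individually rational mechanism has a finite approximation ratio, even for two unit-demand bidders, two items and deferred payments. They asked what can be recovered through randomness in the mechanism, in the arrivals, or in the valuations.

With $n$ bidders and $m$ items, randomization trivially gives the ratio $\nu=\min\{n,m\}$: give everything to a random bidder, or auction off a single random item. To our knowledge, no better order of growth was known, and a polylogarithmic ratio had not been ruled out. We find the optimal ratio for unit-demand bidders under universal truthfulness, and for submodular bidders under each of the standard notions of truthfulness.

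\subsection{Our Results}

As in \cite{BBR,DSS}, a bidder should have no reason to lie at any realization of the supply. We begin with unit-demand bidders, who value a bundle by its best item.

\vspace{2mm}
{\bf Theorem:} \emph{For unit-demand bidders, the optimal approximation ratio of a universally truthful mechanism is $\Theta(\nu^{1/3})$.}
\vspace{2mm}

The lower bound comes from bidders whose values rise slowly over time. Truthfulness forces the seller to keep upgrading such a bidder, who then consumes many items and uses only one. Our mechanism limits this waste with sparse, cheap offers, which satisfy such a bidder before he reaches a block of items that are all offered to him. The mechanism runs in polynomial time, is individually rational, and charges bidders at the time of sale. It does not look at the bids for an item before that item arrives.

Weaker notions of truthfulness often permit much better guarantees. Here the loss remains polynomial.

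\vspace{2mm}
{\bf Theorem:} \emph{For unit-demand bidders, every mechanism that is truthful in expectation has ratio $\Omega(\nu^{1/5})$. The same holds for Bayesian truthful mechanisms with known independent priors.}
\vspace{2mm}

The proof uses items that the bidder does not want. He can pretend to want a long tail of future items, and against that tail his earlier items add almost nothing to his utility. Yet the marginal utility of his favorite item is fixed when that item arrives, whatever follows it. Together these facts show that, on average, the mechanism must treat a small upgrade almost as it treats a first request. We leave open whether the right exponent for these weaker notions is $1/5$, $1/3$, or something between.

Slightly beyond unit demand, the trivial mechanisms become optimal.

\vspace{2mm}
{\bf Theorem:} \emph{For submodular bidders, the optimal ratio is between $\frac{nm}{n+m}$ and $\nu$, for universal truthfulness, truthfulness in expectation and Bayesian truthfulness alike. The lower bound holds already when each valuation is the sum of an additive and a unit-demand valuation.}
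\vspace{2mm}

So when items are plentiful, a truthful seller can guarantee no more by reading the bids than by ignoring them, while the greedy algorithm guarantees half of the optimum.

All three lower bounds hold when the seller knows the order of the items, has unlimited computational power, and may defer payments or pay the bidders. They also hold when the supply is drawn from a known uniform distribution. Thus the positive result of \cite{BBR} for stochastic supply does not extend to heterogeneous items.

\subsection{Related Work}

The closest work is \cite{DSS}. For two items, that paper shows that a deterministic truthful mechanism presents each bidder with non-decreasing prices, and it gives a truthful ``discount mechanism'' of this form. Lemmas \ref{lem:prices} and \ref{lem:discount} below extend these observations to $m$ items, and our RunningPrice is the discount mechanism for $n$ bidders and $m$ items.

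Feldman, Fusco, Leonardi, Mauras and Reiffenh\"auser \cite{FFLMR} study bidders who have a single value for all items in a private desired set and who receive at most one item. They give an $O(\log\nu)$ mechanism and an $\Omega(\log\nu/\log\log\nu)$ lower bound. Deng, Panigrahi and Zhang \cite{DPZ} give an $O(\log m)$ mechanism for submodular bidders who are \emph{myopic}, that is, who do not plan for future items. Our results show that neither guarantee extends to forward-looking bidders with item-dependent values. For identical items, online supply has also been studied with revenue as the objective \cite{MS,DH} and with budgets \cite{GMP}. Prompt payments were introduced in \cite{CDF}. Babaioff, Kleinberg and Slivkins \cite{BKS} prove a result similar in spirit to our third theorem for a different problem, multi-parameter pay-per-click auctions that must be truthful for every realization of the clicks. Without incentives, our unit-demand problem is edge-weighted online matching with free disposal \cite{FKMMP,FHTZ}.

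We use several known tools. The envelope argument is due to Myerson \cite{Mye} and Rochet \cite{Roc}. Our mechanism guesses a scale as in \cite{BBR}, learns prices from a sample as in \cite{DNS}, and thins its offers at random as in \cite{KV}. The deferred-decision argument of Lemma \ref{lem:clock} follows an idea of Korula and P\'al \cite{KP}.

\vspace{2mm}
Section \ref{sec:model} presents the model. Section \ref{sec:unit} gives the tight bound for unit-demand bidders, and Section \ref{sec:tie} treats the weaker notions of truthfulness. Submodular valuations are the subject of Section \ref{sec:submod}, and stochastic supply of Section \ref{sec:stoch}.

\section{Model and Definitions}
\label{sec:model}

There are $n$ bidders and $m$ items, and $\nu=\min\{n,m\}$. Items arrive in the order $1,2,\ldots$ and stop after an unknown number $\ell\le m$, the \emph{supply}. We write $[\ell]=\{1,\ldots,\ell\}$. Bidder $i$ has a monotone valuation $v_i:2^{[m]}\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$, from a known class. A valuation is \emph{unit-demand} if $v(S)=\max_{j\in S}v_j$ for some non-negative numbers $v_j$. For bidder $i$ we write these numbers as $v_{ij}$. We let $e_j$ denote the valuation $e_j(S)=\one[j\in S]$. Sums and inequalities between valuations are taken bundle by bundle.

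Bidders report valuations $\mathbf v$ at the start. Each arriving item is irrevocably given to one bidder or discarded, and a bidder may receive several items. Since the mechanism does not know $\ell$, its allocation is described by disjoint, possibly random, sets $S_1(\mathbf v),\ldots,S_n(\mathbf v)\subseteq[m]$. At supply $\ell$, bidder $i$ holds $S_i(\mathbf v)\cap[\ell]$ and pays $p_i^\ell(\mathbf v)$. His utility is his value minus his payment. Payments may depend on $\ell$ arbitrarily, provided that their expectations are finite. A mechanism is \emph{prompt} if a bidder's payment starts at zero, never decreases, and changes only when he receives an item. It is \emph{individually rational} if truthful bidders never have negative utility.

\begin{definition}
A deterministic mechanism is \emph{truthful} if for every supply $\ell$, every bidder $i$, and all $v_i,v_i',v_{-i}$ in the class,
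\[
v_i\big(S_i(v_i,v_{-i})\cap[\ell]\big)-p_i^\ell(v_i,v_{-i})\;\ge\;
v_i\big(S_i(v_i',v_{-i})\cap[\ell]\big)-p_i^\ell(v_i',v_{-i}).
\]
A randomized mechanism is \emph{universally truthful} if it is a distribution over deterministic truthful mechanisms. It is \emph{truthful in expectation} if the inequality holds in expectation over its coins. It is \emph{Bayesian truthful} for a product prior $F$ if, for all $\ell,i,v_i,v_i'$, the inequality holds in expectation over the coins and over $v_{-i}\sim F_{-i}$.
\end{definition}

Our priors have finite support, and for such priors each notion implies the next. Note that $v_i$ and $v_i'$ range over the whole class in the Bayesian case too.

Let $W_\ell$ be the total value of the mechanism's allocation at supply $\ell$, and let $\OPT_\ell$ be the maximum total value of an allocation of $[\ell]$.

\begin{definition}
A mechanism is an \emph{$\alpha$-approximation} if $\OPT_\ell\le\alpha\,\E[W_\ell]$ for all $\mathbf v$ and $\ell$. A prior $F$ is \emph{$\alpha$-hard} for a family of mechanisms if $\E[\OPT_m]>0$ and every mechanism in the family has $\E[\OPT_m]\ge\alpha\,\E[W_m]$ when $\mathbf v\sim F$.
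\end{definition}

A hard prior rules out every ratio below $\alpha$, both in the worst case and on average over a known prior.

Our lower bounds examine one bidder at a time. Either the mechanism is deterministic and the other bids are fixed, or it is Bayesian truthful and the other bids are drawn from the prior. In both cases, let $S(v)$ be the set assigned to the bidder when he reports $v$, and let $x_j(v)=\Pr[j\in S(v)]$. Let $u_\ell(v)$ be his expected utility at supply $\ell$ when he has and reports $v$. Since a bidder with valuation $w$ may report $v$,
\begin{equation}
\label{eq:ic}
u_\ell(w)\;\ge\;u_\ell(v)+\E\big[w(S(v)\cap[\ell])-v(S(v)\cap[\ell])\big].
\end{equation}
The function $u_\ell(w)$ is a maximum, over reports, of affine functions of $w$. We will freely use the following consequences. It depends only on the values that $w$ gives to subsets of $[\ell]$. It is monotone in $w$, and convex along every line segment in the class. It changes by at most $\delta$ if every bundle's value changes by at most $\delta$.

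The next lemma is the only link between different supplies that we need.

\begin{lemma}
\label{lem:key}
Suppose that $v^z=v^{z_0}+(z-z_0)e_j$ is in the class for all $z\in[z_0,z_1]$. Then for every $\ell\ge j$, the convex function $z\mapsto u_\ell(v^z)$ has subgradient $x_j(v^z)$ at $z$. In particular, $x_j(v^z)$ is non-decreasing in $z$, and
\[
u_\ell(v^{z_1})-u_\ell(v^{z_0})=\int_{z_0}^{z_1}x_j(v^z)\,dz
\]
is the same for all $\ell\ge j$.
\end{lemma}
\begin{proof}
Inequality \eqref{eq:ic} gives $u_\ell(v^{z'})\ge u_\ell(v^z)+(z'-z)x_j(v^z)$. A Lipschitz convex function is the integral of any selection of its subgradients.
\end{proof}

For a unit-demand bidder, the lemma applies when we raise the value of an item that is already at least as valuable as every other item.

\section{Unit-Demand Bidders}
\label{sec:unit}

We first describe the choices that a deterministic truthful mechanism gives to one bidder. We then use this description to prove matching lower and upper bounds for randomized mechanisms.

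\subsection{Deterministic Mechanisms}

Fix a deterministic truthful mechanism, a bidder, and the other bids. Define the \emph{price} of item $j$ as $\pi_j=\inf\{z\ge0:j\in S(ze_j)\}$, which may be infinite. Write $y^+=\max\{y,0\}$.

\begin{lemma}
\label{lem:prices}
(a) If $v_j-\pi_j$ is positive and exceeds $v_k-\pi_k$ for all $k<j$, then $j\in S(v)$.

(b) If $j<k$ and $\pi_j<\infty$, then $\pi_j\le\pi_k$.
\end{lemma}
\begin{proof}
The function $z\mapsto x_j(ze_j)$ is non-decreasing and takes values in $\{0,1\}$. So by Lemma \ref{lem:key}, $u_\ell(ze_j)=u_\ell(0)+(z-\pi_j)^+$ for all $\ell\ge j$.

(a) By monotonicity, $u_j(v)\ge u_j(v_je_j)=u_j(0)+v_j-\pi_j$. Suppose that $j\notin S(v)$. Let $w=v_ke_k$, where $k<j$ is the best item of $S(v)\cap[j]$, or let $w=0$ if this set is empty. Then $w$ and $v$ agree on this set, so \eqref{eq:ic} gives $u_j(v)\le u_j(w)<u_j(0)+v_j-\pi_j$, a contradiction.

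(b) Take $z>\pi_j$, and let $v$ have value $z$ for items $j$ and $k$ and zero for the others. By (a), $j\in S(v)$. Hence \eqref{eq:ic} and monotonicity give $u_k(ze_j)\ge u_k(v)\ge u_k(ze_k)$. That is, $z-\pi_j\ge(z-\pi_k)^+$.
\end{proof}

Conversely, non-decreasing prices can always be implemented. Suppose a bidder is offered some of the items, at non-negative prices $\pi_j$ that do not decrease over time. Call $v_j-\pi_j$ the \emph{surplus} of an offer. Under the \emph{discount rule}, he receives an offered item $j$ exactly when its surplus is positive and strictly exceeds the surplus of every earlier offer. His total payment is then raised to $\pi_j$.

\begin{lemma}
\label{lem:discount}
If the offers do not depend on the bidder's report, then the discount rule is truthful, prompt and individually rational. At every supply, a truthful bidder's value is at least the surplus of every offer made to him so far.
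\end{lemma}
\begin{proof}
Under any report, the bidder pays the price of the last item he received. This is at least the price of the best item he received. So his utility is at most the maximum of zero and the surpluses offered so far. Truthful reporting attains this maximum. Payments are non-negative, so his value is at least his utility.
\end{proof}

\subsection{Randomized Mechanisms}

\subsubsection{An $\Omega(\nu^{1/3})$ lower bound}

\begin{theorem}
\label{thm:univ-lb}
There is a product prior on unit-demand valuations that is $\lfloor\nu^{1/3}\rfloor/12$-hard for universally truthful mechanisms.
\end{theorem}

We define the prior with general parameters, since it is used again in Section \ref{sec:tie}. Let $a$, $K$ and $b\ge2$ be positive integers with $N=aK\le\nu$. Split $[N]$ into $K$ consecutive \emph{windows} of $a$ items each. The \emph{ramp} $\rho^I$ of a window $I$ is the unit-demand valuation with value $1+s/a$ for the $s$-th item of $I$, for $s=1,\ldots,a$, and value zero outside $I$.

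In the prior $F(a,K,b)$, bidders $1,\ldots,N$ are independent. With probability $1/b$, a bidder has the ramp of a uniformly random window. Otherwise he has valuation $e_j$ for a uniformly random $j\in[N]$. Any remaining bidders have the zero valuation.

\begin{lemma}
\label{lem:count}
Suppose that, with the other bids drawn from $F(a,K,b)$, the allocation probabilities of every bidder $i\le N$ satisfy
\begin{equation}
\label{eq:waste}
\sum_{I}\sum_{j\in I}x_j(\rho^I)\;\ge\;\sum_{j\le N}x_j(e_j)-\Lambda .
\end{equation}
Then $\E[W_m]\le\Lambda+bK+2N/b$, whereas $\E[\OPT_m]\ge N/3$.
\end{lemma}
\begin{proof}
Let $X_i$ be the sum $\sum_{j\le N}x_j(e_j)$ for bidder $i$. Each ramp has probability $1/(bK)$. So the expected number of items of $[N]$ that go to ramp bidders is at least $\sum_i(X_i-\Lambda)/(bK)$. This number is at most $N$, so $\frac1N\sum_iX_i\le\Lambda+bK$. The bidders who want a single item contribute at most $\frac1N\sum_iX_i$ to the expected welfare. The ramp bidders contribute at most $2N/b$.

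Each item of $[N]$ is the single wanted item of some bidder with probability at least $1-(1-\frac1{2N})^N>1/3$. The optimum can serve one such bidder for each such item.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ-lb}]
We prove \eqref{eq:waste} with $\Lambda=a$ for every deterministic truthful mechanism and every fixed profile of other bids. Averaging then gives it for universally truthful mechanisms.

Let $J=\{j\le N:\pi_j\le1\}$. Then $\sum_{j\le N}x_j(e_j)\le|J|$. By Lemma \ref{lem:prices}(b), prices are non-decreasing on $J$, and an item outside $J$ that precedes an item of $J$ has infinite price. Call $j\in J\cap I$ a \emph{record} if $\rho^I_j-\pi_j$ exceeds $\rho^I_k-\pi_k$ for all earlier $k\in J\cap I$. Since $\rho^I_j>1\ge\pi_j$, Lemma \ref{lem:prices}(a) shows that the ramp $\rho^I$ receives every record of $I$.

It remains to count the other items of $J$. The first item of $J\cap I$ is a record. Suppose a record $j$ is followed in $J\cap I$ by a maximal run of $d$ non-records, ending at item $k$. Then $\rho^I_k-\pi_k\le\rho^I_j-\pi_j$, so
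\[
\pi_k-\pi_j\;\ge\;\rho^I_k-\rho^I_j\;\ge\;d/a .
\]
Over all runs in all windows, the intervals $[j,k]$ are disjoint. The price rises by at most $1$ along all of $J$. So there are at most $a$ non-records, which proves \eqref{eq:waste}.

Now take $b=\lfloor\nu^{1/3}\rfloor$, $a=b^2$ and $K=b$. The claim is trivial if $b=1$. Otherwise, Lemma \ref{lem:count} gives $\E[W_m]\le4b^2$ and $\E[\OPT_m]\ge b^3/3$.
\end{proof}

\subsubsection{A truthful $O(\nu^{1/3})$-approximation mechanism}

Our mechanism is a lottery over simpler mechanisms, all of which use the discount rule. The first handles the case of one dominant bidder. \textbf{RunningPrice} offers every item $j$ to every bidder $i$ at the price $\max\{v_{i'k}:i'\ne i,\ k\le j\}$, or at price zero if $n=1$. At most one bidder has positive surplus for each item, so the allocation is feasible.

The second is aimed at instances whose welfare comes from about $b^3$ bidders of similar value. It divides the relevant items into $b$ blocks of $b^2$ items. Each buyer is offered everything in one random block, so he sees any given item with probability $\Omega(1/b)$. On its own, this would let a buyer take $b^2$ items whichever block he draws. We therefore also offer him a $1/b^2$ fraction of the earlier items at half price. If he wants many items of similar value, he will probably get one cheaply before his block begins, and then he declines the rest.

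The relevant items are not known in advance, so one sample of bidders sets the prices and another marks the block boundaries. Write $\OPT_j(Q)$ for the optimal welfare of the bidders in $Q$ on the items $[j]$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{BlockGuess}($b$):
\begin{enumerate}
\item Independently place each bidder in the \emph{price sample} $Q$ with probability $1/2$, in the \emph{clock sample} $C$ with probability $1/4$, and otherwise in the set $R$ of \emph{buyers}. Each buyer $i$ draws $\xi_i$ uniformly from $\{0,\ldots,2b-1\}$. For each item he also flips a coin that shows heads with probability $1/b^2$. All these draws are independent.
\item When item $j$ arrives, discard it if $\OPT_j(Q)=0$. Otherwise, let $\omega_j$ be the largest number of the form $2^k$, $k\in\mathbb Z$, that is at most $\OPT_j(Q)$. A \emph{phase} is a maximal interval of items with the same $\omega_j$. Its \emph{threshold} is $r=\omega_j/(8b^3)$.
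\item If $j$ starts a phase, reset a counter to zero and unmark all of $C$. The \emph{clock value} $c_j$ of item $j$ is the current counter, and its \emph{block} is $\beta_j=\lfloor c_j/b^2\rfloor$. Then, if some unmarked $i\in C$ has $v_{ij}\ge r$, mark the lowest-indexed such bidder and add one to the counter.
\item Pass item $j$ through the buyers in order of index until one of them receives it under the discount rule. When it reaches buyer $i$, it is offered to him if $\beta_j=\xi_i$ or if his coin for $j$ shows heads. The price is $r/4$ if $\beta_j<\xi_i$, and $r/2$ otherwise.
\end{enumerate}
\end{minipage}}
\end{center}

Let $B$ be the least power of two with $B^3\ge\nu$. The mechanism \textbf{ScaleGuess} runs RunningPrice with probability $1/2$. Otherwise it picks $b\in\{1,2,4,\ldots,B\}$ with probability $b/(2B-1)$ and runs BlockGuess($b$).

\begin{theorem}
\label{thm:ub}
ScaleGuess is universally truthful, prompt and individually rational, and it is an $O(\nu^{1/3})$-approximation for unit-demand bidders.
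\end{theorem}

The incentive properties follow from Lemma \ref{lem:discount}. In RunningPrice, a bidder's prices are non-decreasing and do not depend on his report. In BlockGuess, sampled bidders get nothing and pay nothing. The offers to buyer $i$ depend only on the random draws and on the reports of the samples and of lower-indexed buyers. His price moves from $r/4$ to $r/2$ within a phase, and the next phase has threshold at least $2r$, so his prices never decrease.

For the welfare guarantee, fix the valuations and the supply $\ell$. The next three lemmas concern one phase of BlockGuess($b$). Condition on $Q$, which determines the phases. Let $P$ be the part of one phase that lies in $[\ell]$, and let $r$ be its threshold. Call a pair $(i,j)$ \emph{eligible} if $i\notin Q$, $j\in P$ and $v_{ij}\ge r$. Assume that the eligible pairs contain a matching of size $k\le2b^3$.

\begin{lemma}
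\label{lem:clock}
There is a matching $M$ of eligible pairs, determined by the split into $C$ and $R$, such that $\E[|M|]\ge k/8$, all bidders of $M$ are buyers, and the items of $M$ have distinct clock values smaller than $b^3$.
\end{lemma}

Now condition on $C$ and $R$ as well. Let $Z_i$ be the number of items of $M$ that buyer $i$ receives, and let $V_i$ be his value at supply $\ell$. The next lemma says that a buyer consumes only $O(b)$ of these items for every $r$ units of value.

\begin{lemma}
\label{lem:load}
For every buyer $i$, $\;r\,\E[Z_i]\le16b\,\E[V_i]$.
\end{lemma}

Both lemmas are proved in Appendix \ref{app:proofs}.

\begin{lemma}
\label{lem:phase}
Under the assumption above, $\E[W_\ell\mid Q]\ge rk/(160b)$.
\end{lemma}
\begin{proof}
Condition on $C$ and $R$, and let $(i,j)\in M$. With probability $1/(2b)$ we have $\xi_i=\beta_j$, independently of whether $j$ reaches $i$. If both happen, then $V_i\ge v_{ij}-r/2\ge r/2$ by Lemma \ref{lem:discount}. An item that nobody receives reaches every buyer, so
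\[
\E[V_i]\;\ge\;\frac r{4b}\big(1-\Pr[\text{some buyer receives }j]\big).
\]
Summing over $M$ and applying Lemma \ref{lem:load} gives
\[
4b\,\E[W_\ell]\;\ge\;r|M|-r\sum_{i\in R}\E[Z_i]\;\ge\;r|M|-16b\,\E[W_\ell].
\]
Hence $\E[W_\ell]\ge r|M|/(20b)$. Now average over $C$ and $R$ using Lemma \ref{lem:clock}.
\end{proof}

Write $\OPT=\OPT_\ell$, which we may assume is positive, and write $w(\cdot)$ for the total value of a matching. The last lemma finds early bidders who set the price and later bidders who supply the welfare.

\begin{lemma}
\label{lem:split}
Either RunningPrice has welfare at least $\OPT/8$, or there are matchings $M_1$ and $M_2$ on the items $[\ell]$ such that $w(M_1)\ge\OPT/8$, $w(M_2)\ge\OPT/4$, no bidder is in both, and no item of $M_1$ arrives after an item of $M_2$.
\end{lemma}
\begin{proof}
Suppose that $v_{ij}\le\OPT/4$ for all $i$ and all $j\le\ell$. Sort an optimal matching by item. Let $M_1$ be its shortest prefix of value at least $\OPT/8$, and let $M_2$ be the rest, which has value at least $5\,\OPT/8$.

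Otherwise, take a pair with $j\le\ell$ and $v_{ij}>\OPT/4$. If RunningPrice offers $j$ to $i$ at a price of at most $\OPT/8$, its welfare is at least $\OPT/8$. If not, then $v_{i'j'}>\OPT/8$ for some $i'\ne i$ and $j'\le j$. Take $M_1=\{(i',j')\}$ and $M_2=\{(i,j)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ub}]
In the first case of Lemma \ref{lem:split}, ScaleGuess is a $16$-approximation. So assume the second case. For $b\in\{1,2,4,\ldots,B\}$, let $M_2^b$ consist of the pairs of $M_2$ with
\[
\OPT/(8b^3)<v_{ij}\le\OPT/b^3 .
\]
The pairs in no class have total value at most $\nu\cdot\OPT/(8B^3)\le\OPT/8$. Therefore $\sum_bw(M_2^b)\ge\OPT/8$. Also $|M_2^b|\le8b^3$, because $w(M_2)\le\OPT$.

Consider BlockGuess($b$). Let $G$ be the event that the bidders in $Q$ carry at least half the value of $M_1$. By symmetry between $Q$ and its complement, $\Pr[G]\ge1/2$. Let $k_b$ be the number of pairs of $M_2^b$ whose bidder is outside $Q$. Since $M_1$ and $M_2$ share no bidder, $k_b$ is independent of $G$, and $\E[k_b\one_G]\ge|M_2^b|/4$.

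On $G$, every item $j$ of $M_2$ has $\OPT/16\le\OPT_j(Q)\le\OPT$, and so $\OPT/32<\omega_j\le\OPT$. These items thus lie in at most five phases, each with a threshold satisfying
\[
\frac{\OPT}{256\,b^3}<r\le\frac{\OPT}{8b^3}.
\]
One of these phases contains a matching of $\lceil k_b/5\rceil\le2b^3$ eligible pairs. By Lemma \ref{lem:phase}, the expected welfare of BlockGuess($b$) is at least
\[
\frac{\OPT}{256\,b^3}\cdot\frac{\E[k_b\one_G]}{5\cdot160\,b}
\;\ge\;\frac{\OPT\cdot|M_2^b|}{10^6\,b^4}
\;\ge\;\frac{w(M_2^b)}{10^6\,b}.
\]
ScaleGuess runs BlockGuess($b$) with probability at least $b/(4B)$. Its expected welfare is therefore at least $\sum_bw(M_2^b)/(4\cdot10^6B)\ge\OPT/(32\cdot10^6B)$. Finally, $B<2\nu^{1/3}$.
\end{proof}

We have not tried to optimize the constant. ScaleGuess uses only the bids for items that have already arrived, so it works for any arrival order. If no bound on the number of items is known, it can use $n$ in place of $\nu$.

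\section{Truthfulness in Expectation}
\label{sec:tie}

A mechanism that is truthful in expectation may sell lotteries, and Lemma \ref{lem:prices} no longer applies to it. We show that it must still waste items on ramps.

\begin{theorem}
\label{thm:tie-lb}
There is a product prior on unit-demand valuations that is $\lfloor\nu^{1/5}\rfloor/15$-hard for Bayesian truthful mechanisms, and hence for mechanisms that are truthful in expectation.
\end{theorem}
\begin{proof}
We prove \eqref{eq:waste} with $\Lambda=2a^2$. For $1\le f\le N+1$, let $c_{f,t}$ be the unit-demand valuation with value $t$ for items $f,\ldots,N$ and zero for the others. Thus $c_{N+1,t}=0$. Put $\Phi(f,t)=u_N(c_{f,t})$, and note that $\Phi(1,t)-\Phi(N+1,t)\le t$.

Fix a window $I=\{f,\ldots,f+a-1\}$ and its $s$-th item $j$. Write $\rho=\rho^I$, $\eta=1/a$ and $t=1+(s-1)/a$. The ramp has value $t+\eta$ for item $j$ and at most $t$ for earlier items. For $z\in[t,t+\eta]$, define two unit-demand valuations by their item values:
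\[
\begin{array}{c|cccc}
 & k<j & k=j & j<k\le N & k>N\\ \hline
g^z_k & \rho_k & z & t & 0\\
h^z_k & 0 & z & t & 0
\end{array}
\]
Item $j$ is a most valuable item in both families, so Lemma \ref{lem:key} applies to both.

On subsets of $[j]$, the valuation $g^{t+\eta}$ agrees with $\rho$, and $g^t$ agrees with $\rho-\eta e_j$. By Lemma \ref{lem:key} and \eqref{eq:ic},
\begin{equation}
\label{eq:g}
u_N(g^{t+\eta})-u_N(g^t)\;=\;u_j(\rho)-u_j(g^t)\;\le\;\eta\,x_j(\rho).
\end{equation}
On subsets of $[j]$, the valuation $h^z$ agrees with $ze_j$. Since $t\ge1$, Lemma \ref{lem:key} gives
\begin{equation}
\label{eq:h}
u_N(h^{t+\eta})-u_N(h^t)\;=\;u_j\big((t+\eta)e_j\big)-u_j(te_j)\;\ge\;\eta\,x_j(e_j).
\end{equation}
We also have $g^{t+\eta}\ge h^{t+\eta}$, $\;g^t\le c_{f,t}$ and $h^t\ge c_{f+a,t}$. Subtracting \eqref{eq:h} from \eqref{eq:g} and using the monotonicity of $u_N$, we obtain
\[
\eta\big(x_j(\rho)-x_j(e_j)\big)\;\ge\;u_N(h^t)-u_N(g^t)\;\ge\;-\big(\Phi(f,t)-\Phi(f+a,t)\big).
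\]

Now fix $s$, and with it $t$, and sum over all windows. The right side telescopes to at least $-t\ge-2$. Dividing by $\eta$ and summing over the $a$ values of $s$ proves \eqref{eq:waste} with $\Lambda=2a^2$.

Take $b=\lfloor\nu^{1/5}\rfloor$, $a=b^2$ and $K=b^3$. The claim is trivial if $b=1$. Otherwise, Lemma \ref{lem:count} gives $\E[W_m]\le5b^4$ and $\E[\OPT_m]\ge b^5/3$.
\end{proof}

\section{Submodular Valuations}
\label{sec:submod}

Additive bidders can be served optimally by a second-price auction for each item, and unit-demand bidders admit the ratio $O(\nu^{1/3})$. We now consider the class $\mathcal G$ of all sums of an additive valuation and a unit-demand valuation. These valuations are submodular, and in fact gross substitutes.

\begin{theorem}
\label{thm:submod}
For every $\delta>0$, there is an i.i.d.\ prior that is $\big(\frac{nm}{n+m}-\delta\big)$-hard for mechanisms that are Bayesian truthful on any class containing $\mathcal G$. For submodular bidders, there is a prompt, universally truthful $\nu$-approximation.
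\end{theorem}

The lower bound rests on the next lemma. It says that, summed over all items, a bidder can gain at most one item by bidding high. Fix $\epsilon>0$, and let $o=\epsilon\sum_je_j$ be the additive valuation with value $\epsilon$ for every item.

\begin{lemma}
\label{lem:oneitem}
In a mechanism that is Bayesian truthful on $\mathcal G$, every bidder satisfies
\[
\sum_{j=1}^m\big(x_j(o+e_j)-x_j(o)\big)\;\le\;1 .
\]
\end{lemma}
\begin{proof}
Let $z=1+\epsilon$ and take $t>z$. Let $c_j$ be the unit-demand valuation with value $t$ for items $j,\ldots,m$ and zero for the others, with $c_{m+1}=0$.

Fix $j$ and let $o^j=o-\epsilon e_j$. For $y\ge0$ and $0\le s\le t$, define a valuation in $\mathcal G$ by
\[
w_{y,s}(S)=o^j(S)+y\,e_j(S)+\max\{s\,e_j(S),\,c_{j+1}(S)\}.
\]
Here $y$ is value for item $j$ that the bidder keeps in any case, while $s$ is value that a later item would displace. Because $s\le t$, the last term equals $t$ if $S$ contains an item after $j$, and $s\,e_j(S)$ otherwise. So $w_{y,s}$ is affine in $(y,s)$. On subsets of $[j]$ it agrees with $o^j+(y+s)e_j$.

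Define the convex, non-decreasing functions
\[
\varphi(s)=u_m(w_{0,s}),\qquad\psi(s)=u_j(o^j+se_j).
\]
Applying Lemma \ref{lem:key} to the family $y\mapsto w_{y,s}$ gives $u_m(w_{y,s})-\varphi(s)=\psi(y+s)-\psi(s)$. Setting $y=t-s$,
\[
\varphi(s)-\psi(s)=u_m(w_{t-s,s})-\psi(t).
\]
The right side is convex in $s\in[0,t]$, because $w_{t-s,s}$ is affine in $s$. So $\varphi-\psi$ is convex. With primes denoting right derivatives, it follows that
\[
\psi'(z)-\psi'(0)\;\le\;\varphi'(z)-\varphi'(0)\;\le\;\varphi'(z)\;\le\;\frac{\varphi(t)-\varphi(z)}{t-z}\;\le\;\frac{\varphi(t)-\varphi(0)}{t-z}.
\]
By Lemma \ref{lem:key}, $x_j(o+e_j)$ is a subgradient of $\psi$ at $z$, and $x_j(o)$ is a subgradient at $\epsilon>0$. Thus $x_j(o+e_j)\le\psi'(z)$ and $x_j(o)\ge\psi'(0)$. Moreover,
\[
\varphi(t)-\varphi(0)=u_m(o^j+c_j)-u_m(o^j+c_{j+1})\;\le\;u_m(o+c_j)-u_m(o+c_{j+1})+\epsilon .
\]
Summing over $j$, the right side telescopes to $u_m(o+c_1)-u_m(o)+m\epsilon\le t+m\epsilon$. Hence the sum in the lemma is at most $(t+m\epsilon)/(t-z)$. Let $t\to\infty$.
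\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:submod}]
Let $\gamma>0$ be small and let $\epsilon=\gamma^2$. Independently, each bidder has valuation $o$ with probability $1-\gamma$, and otherwise $o+e_j$ for a uniformly random item $j$. Then $\E[\OPT_m]\ge1-(1-\gamma)^n$.

Write $x_{ij}$ for the function $x_j$ of bidder $i$. There are only $m$ items, so $(1-\gamma)\sum_{i,j}x_{ij}(o)\le m$. By Lemma \ref{lem:oneitem},
\[
\E[W_m]\;\le\;m\epsilon+\frac\gamma m\sum_{i,j}x_{ij}(o+e_j)\;\le\;m\gamma^2+\gamma\Big(\frac nm+\frac1{1-\gamma}\Big).
\]
As $\gamma\to0$, the ratio of the two bounds tends to $n/(1+n/m)=nm/(n+m)$.

For the upper bound, giving all items to a uniformly random bidder for free yields $\frac1n\sum_iv_i([\ell])\ge\OPT_\ell/n$. Selling only one uniformly random item by a second-price auction yields $\frac1m\sum_{j\le\ell}\max_iv_i(\{j\})\ge\OPT_\ell/m$, by submodularity.
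\end{proof}

Since $nm/(n+m)\ge\nu/2$, the optimal ratio is $\Theta(\nu)$. For fixed $n$, it tends to $n$ as $m\to\infty$.

\section{Stochastic Supply}
\label{sec:stoch}

Suppose now that $\ell$ is drawn from a known distribution $D$, independently of the valuations. As in \cite{BBR}, welfare is measured in expectation over $D$, and truthfulness is still required at every supply. Let $\mu$ be the largest integer with $\Pr[\ell\ge\mu]\ge1/2$.

\begin{proposition}
\label{prop:stoch}
For every $D$, the lower bounds of Theorems \ref{thm:univ-lb}, \ref{thm:tie-lb} and \ref{thm:submod} apply to the ratio $\E[\OPT_\ell]/\E[W_\ell]$, with $m$ replaced by $\mu$ and with the bound divided by two.
\end{proposition}
\begin{proof}
Use the hard prior on the first $\mu$ items, and make all later items worthless. The mechanism restricted to the first $\mu$ items is still truthful in the relevant sense. We have $W_\ell\le W_\mu$ for every $\ell$, while $\E[\OPT_\ell]\ge\E[\OPT_\mu]/2$.
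\end{proof}

The uniform distribution on $[m]$ has a monotone hazard rate and has $\mu\ge m/2$. So for this distribution the optimal ratios are still $\Theta(\nu^{1/3})$ for universally truthful mechanisms with unit-demand bidders, and $\Theta(\nu)$ with submodular bidders. For identical items, the same distribution admits a constant ratio \cite{BBR}.

\begin{rem}
The prior of Theorem \ref{thm:submod} is symmetric in the items. That theorem therefore also holds when the items arrive in random order, provided that truthfulness is required for every order. Our unit-demand lower bounds do depend on the order, and we do not settle the random-order problem for that class.
\end{rem}

\begin{rem}
Truthfulness at every supply is essential to the lower bounds. If bidders share the belief $D$ and care only about expected utility over $\ell$, the seller can run VCG on the valuations $S\mapsto\E_\ell[v_i(S\cap[\ell])]$, as observed in \cite{BBR} for identical items. Its expected welfare is at least that of the greedy algorithm, so it is a $2$-approximation for submodular bidders.
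\end{rem}

\appendix
\section{Proofs of Lemmas from Section \ref{sec:unit}}
\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:clock}}

Given $Q$, each remaining bidder has an independent, uniformly random label, $C$ or $R$. We reveal these labels only when they are needed. Process the items of $P$ in order. For item $j$, go in order of index through the bidders $i\notin Q$ with $v_{ij}\ge r$ whose labels are still hidden. Reveal their labels one by one, stopping at the first $C$ or when no such bidder is left.

By induction, the revealed members of $C$ are exactly the marked ones. So this process reproduces step 3 of BlockGuess, and $c_j$ is the number of $C$ labels revealed before the turn of item $j$. Each newly revealed label is a fair coin, independent of the earlier ones.

Consider the assumed matching of $k$ eligible pairs. For each pair $(i,j)$, either the turn of $j$ reveals some label, or the label of $i$ was revealed earlier. The number of pairs of either kind is at most the total number of revealed labels. So the process always reveals at least $h=\lceil k/2\rceil$ labels, and $h\le b^3$.

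For $s\le h$, call the $s$-th revealed label \emph{good} if it is $R$ and either $s=1$ or the preceding label is $C$. This has probability at least $1/4$. For each good label, put into $M$ the pair formed by its bidder and the item whose turn revealed it. Then $\E[|M|]\ge h/4\ge k/8$.

All pairs of $M$ are eligible, and their bidders are distinct buyers. A $C$ label ends a turn, so a good label is the first label of its turn. The clock value of its item is therefore the number of $C$ labels that precede it, which is less than $h$. Between any two good labels there is a $C$ label, so these clock values are distinct. In particular the items are distinct, and $M$ is a matching. \qed

\subsection{Proof of Lemma \ref{lem:load}}

Condition also on the random draws of all buyers with index below $i$. This fixes which items reach buyer $i$. Let $J$ be the set of items of $M$ that reach him. By Lemma \ref{lem:clock}, $J$ lies in blocks $0,\ldots,b-1$ and has at most $b^2$ items in each block. The remaining randomness consists of $\xi_i$ and the coins of buyer $i$. Let $p=1/b^2$.

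Let $Z'$ be the number of items of $J$ that he receives and whose coin shows heads. Let $Z''$ be the number of items of $J$ that he receives in block $\xi_i$. Then $Z_i\le Z'+Z''$, and we show that each term has expectation at most $8b\,\E[V_i]/r$.

\paragraph{Items offered by a coin.}
Whether $j$ is the first item counted by $Z'$ depends only on $\xi_i$ and on the coins of items up to $j$. Given this event, the expected number of later items of $J$ with heads is at most $p|J|\le b$. So $\E[Z']\le(1+b)\Pr[Z'\ge1]$. An item is received only if its value exceeds its price, which is at least $r/4$. Hence $\Pr[Z'\ge1]\le4\E[V_i]/r$, and $\E[Z']\le8b\,\E[V_i]/r$.

\paragraph{Items in block $\xi_i$.}
These items cost $r/2$. So every item counted by $Z''$ belongs to one of the sets
\[
J_s=\{\,j\in J:\ (s+1)r/4<v_{ij}\le(s+2)r/4\,\},\qquad s=1,2,\ldots
\]
Let $Z''_s$ count those in $J_s$, and let $H_s$ be the event that some item of $J_s$ has heads.

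An item of $J_s$ has surplus more than $sr/4$ at price $r/4$, and at most $sr/4$ at price $r/2$. Therefore, if an item of $J_s$ in a block before $\xi_i$ has heads, the buyer receives no item of $J_s$ in block $\xi_i$. Let $N_\beta$ be the number of items of $J_s$ in block $\beta$, and let $N_{<\beta}$ be the number in earlier blocks. With the convention $0^0=1$,
\[
\E[Z''_s]\;\le\;\frac1{2b}\sum_{\beta=0}^{b-1}N_\beta\,(1-p)^{N_{<\beta}} .
\]
Since $pN_\beta\le1$, we have $1-(1-p)^{N_\beta}\ge1-e^{-pN_\beta}\ge pN_\beta/2$. Thus
\[
\E[Z''_s]\;\le\;\frac1{bp}\sum_{\beta=0}^{b-1}(1-p)^{N_{<\beta}}\big(1-(1-p)^{N_\beta}\big)\;=\;b\,\Pr[H_s].
\]

Finally, with probability $1/2$ and independently of the coins, $\xi_i\ge b$. In that case every item of $J$ with heads is offered at price $r/4$. By Lemma \ref{lem:discount}, $H_s$ then implies $V_i>sr/4$, so at most $4V_i/r$ of the events $H_s$ occur. Taking expectations gives $\frac12\sum_s\Pr[H_s]\le4\E[V_i]/r$. Therefore
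\[
\E[Z'']\;\le\;b\sum_s\Pr[H_s]\;\le\;8b\,\E[V_i]/r .
\]
Adding the two bounds and averaging over the draws of the lower-indexed buyers proves the lemma. \qed

\end{document}
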